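# From the Maxwellian to the High Energy Tail in Nearly Elastic Granular Fluids

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the isotropic solutions of the Enskog–Boltzmann equation for inelastic hard disks or spheres, freely cooling or heated by white noise. For small inelasticity $\epsilon$ we prove an explicit formula for the logarithm of the velocity distribution, with relative error $O(\epsilon)$ uniformly in the scaled velocity $c$. The tails $\mathcal A\exp(-Ac)$ and $\mathcal A\exp(-Ac^{3/2})$ set in at a velocity $c_*\propto1/\epsilon$, given by the same expression in both cases. We obtain three terms of $\ln\mathcal A$, of orders $\epsilon^{-2}$, $\epsilon^{-1}\ln(1/\epsilon)$ and $\epsilon^{-1}\log^*(1/\epsilon)$, where $\log^*$ is the iterated logarithm. Before the overpopulated tail begins, the distribution falls below the Maxwellian by a factor as small as $\exp[-\mathrm{const}\,\epsilon^{-1}\ln(1/\epsilon)]$.

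## I. Introduction

Inelastic collisions make the velocity distribution of a gas non-Maxwellian, and the effect is strongest for fast particles. Let $\alpha$ be the coefficient of restitution and $\epsilon=1-\alpha^2$. At fixed velocity the Maxwellian is recovered as $\epsilon\to0$, but at every fixed $\epsilon>0$ the tail has another functional form. A description of the whole distribution has to control both limits together.

At fixed $\epsilon$, Esipov and Pöschel [1] found the tail $\mathcal A\exp(-Ac)$ of the cooling gas. Van Noije and Ernst [2] found the tail $\mathcal A\exp(-Ac^{3/2})$ of the heated gas, and approximated the fourth cumulant in both cases. These tail arguments check consistency as $c\to\infty$, and determine neither $\mathcal A$ nor the velocity where the tail starts. Ernst, Trizac and Barrat [3] derived subleading terms formally. Bobylev, Gamba and Panferov [4] proved the exponents $1$ and $3/2$ in an integral sense. Gamba, Panferov and Villani [5] proved a pointwise lower bound for the heated gas and conjectured an upper bound of the same order.

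For small $\epsilon$, Mischler and Mouhot [6] proved uniqueness and convergence to the Maxwellian, in norms that do not resolve the tail. Sela and Goldhirsch [7] computed the first-order correction, and Goldhirsch, Noskowicz and Bar-Lev [8] studied the transition region of the cooling gas. As we recall, a growth like $c^2\ln c$ of the first-order correction goes back to Refs. [7,8], and we claim no priority for that form. Pöschel, Brilliantov and Formella [9] estimated the onset and amplitude of the exponential tail by postulating a smooth junction with the Sonine approximation. The competition between the two limits was analyzed in one dimension in Ref. [10].

Here we prove matching upper and lower bounds at all velocities simultaneously, for both states and every dimension $d\ge2$. No truncation or matching hypothesis is used. We borrow comparison arguments based on Carleman's representation from Refs. [5,11], the iteration of lower bounds from Ref. [12], and a continuity argument for exponential moments from Ref. [13]. To these we add two iterations that follow the energy lost in successive collisions and give the same result from above and below.

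We use the scaled variables of Ref. [2]. The distribution $f$ has unit mass and $\langle c^2\rangle=d/2$. We write $E=c^2$ and $\phi=\pi^{-d/2}e^{-E}$. The collision integral is $Q(f,f)-\nu_ff$, with

$$
Q(u,w)(\mathbf c)=\alpha^{-2}\int d\mathbf c_2\int_{g>0}d\hat\sigma\,g\,u(\mathbf c^{**})\,w(\mathbf c_2^{**}),\qquad
\nu_f(c)=\beta_1\int d\mathbf c_2\,|\mathbf c-\mathbf c_2|f(c_2). \tag{1}
$$

Here $g=(\mathbf c-\mathbf c_2)\cdot\hat\sigma$ and $\beta_n=\pi^{(d-1)/2}\Gamma(\frac{n+1}2)/\Gamma(\frac{n+d}2)$. The restituting velocities are $\mathbf c^{**}=\mathbf c-\frac{1+\alpha}{2\alpha}g\hat\sigma$ and $\mathbf c_2^{**}=\mathbf c_2+\frac{1+\alpha}{2\alpha}g\hat\sigma$. The rate of energy loss is $\mu_2=\frac14\epsilon\beta_3\langle|\mathbf c_1-\mathbf c_2|^3\rangle$.

The result is stated in Sec. II. It is proved in Sec. III for $\epsilon c^2\le1$ and in Sec. IV for all larger velocities. Two appendices contain the longer estimates.

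## II. Cooling and Heated States

In terms of $c_*=d\beta_1/(2\mu_2)$, the two stationary equations of Ref. [2] read

$$
(\nu_f-T)f=Q(f,f),\qquad
Tf=\begin{cases}-\dfrac{\beta_1}{2c_*}\nabla\cdot(\mathbf cf)&\text{(cooling)},\\[2mm]
\dfrac{\beta_1}{4c_*}\nabla^2f&\text{(heated)}.\end{cases} \tag{2}
$$

We set $B=1$ for cooling and $B=3/2$ for heating. The tail coefficient of Refs. [1,2] is then $A=(2/B)c_*^{2-B}$.

By a solution we mean a positive isotropic Schwartz function with the above normalization. For existence of smooth solutions, and uniqueness when $d=3$ and $\epsilon$ is small, see Refs. [5,6]. Our statements apply to every solution.

Let $e_0=1$ and $e_{j+1}=\exp e_j$, and let $\log^*x$ be the least $j\ge0$ with $x\le e_j$. Define

$$
\ell(c)=\kappa\ln\!\big(1+\min\{c^2,1/\epsilon\}\big)+\tfrac12\log^*(\epsilon c^2),\qquad
\frac1{2\kappa}=\int_0^1\frac{1-y^{(d-1)/2}}{1-y}\,dy. \tag{3}
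$$

Thus $\kappa=1/2$ for spheres, $\kappa=1/[4(1-\ln2)]$ for disks, and always $\kappa<1$.

**Main result.** *There are $\epsilon_0>0$ and $C$, depending only on $d$, such that every solution with $0<\epsilon<\epsilon_0$ satisfies, for all $c\ge0$ and with $\bar c=\min\{c,c_*\}$,*

$$
\Big|\ln[\pi^{d/2}f(c)]+\bar c^{\,2}[1+\epsilon\ell(\bar c)]+A(c^B-\bar c^{\,B})\Big|
\le C\Big[\epsilon+\frac{\ln(1+\epsilon^2c^2)}{\epsilon}\Big]. \tag{4}
$$

*Moreover $c_*=d\beta_1\sqrt{2\pi}/(\Omega_d\epsilon)+O(1)$, where $\Omega_d$ is the area of the unit sphere in $\mathbb R^d$.*

From now on $\epsilon$ is sufficiently small, and $C$ denotes positive constants independent of $\epsilon$, $c$ and the solution. We collect the tools first.

*Maximum principle.* At a nonnegative local maximum of $u$ one has $Tu\le0$. Our comparison functions are isotropic, $C^1$ and piecewise $C^2$. At a junction we use one-sided second derivatives. For $G=\exp(-\int^cp)$ one finds, for cooling and heating respectively,

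$$
\frac{TG}G=\frac{\beta_1}{2c_*}(cp-d),\qquad
\frac{TG}G=\frac{\beta_1}{4c_*}\Big(p^2-p'-\frac{d-1}cp\Big). \tag{5}
$$

Jensen's inequality gives $\beta_1c\le\nu_f\le\beta_1(c+d/4c)$. Let $P_0(c)=2c_*(c/c_*)^{B-1}$, the derivative of $Ac^B$. With $p=P_0+2d/c$, Eq. (5) gives $TG\ge\nu_fG$ for $c\ge c_*$. Since $Q(f,f)\ge0$, the maximum principle yields

$$
f(c)\ge f(c_*)\,(c_*/c)^{2d}\,e^{-A(c^B-c_*^B)}\qquad(c\ge c_*). \tag{6}
$$

*Gain term.* Put $\delta=(1-\alpha)/(1+\alpha)=\epsilon/4+O(\epsilon^2)$ and $q=1/(1+2\delta)$. For isotropic $w$, let $\hat w(t)$ be its integral over a hyperplane at distance $|t|$ from the origin. In (1) we reverse $\hat\sigma$, substitute $s=\frac{1+\alpha}{2\alpha}g$, and integrate over the tangential components of $\mathbf c_2$. This gives

$$
Q(u,w)(\mathbf c)=(1+\delta)^2\int d\hat\sigma\int_0^\infty ds\;s\,u(\mathbf c+s\hat\sigma)\,\hat w(t), \tag{7}
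$$

where, with $\xi=\mathbf c\cdot\hat\sigma$,

$$
t=\xi-\delta s,\quad z=\xi+(1+\delta)s,\quad s=q(z-t),\quad |\mathbf c+s\hat\sigma|^2=E-qt^2+qz^2. \tag{8}
$$

The last identity shows that a collision partner hands over at most the fraction $q\simeq1-\epsilon/2$ of its energy. This is the origin of the coefficient $\frac12$ in (3).

*Crude estimates.* Appendix A proves three facts.

- **(a)** $C^{-1}\le\epsilon c_*\le C$ and $\nu_f\ge(1+c)/C$.
- **(b)** There is $\rho>0$ such that, for each $a\in[\frac12,1)$ and $\epsilon<\epsilon(a)$, one has $f\le C_a\exp[-\int_0^c\min\{2ac',\rho/\epsilon\}dc']$.
- **(c)** $f\to\phi$ uniformly as $\epsilon\to0$. More generally, suppose that along a sequence $\epsilon\to0$ one has $\epsilon/N\to0$, $|f-\phi|\le CNe^{-c}$, and $(f-\phi)/N\to0$ weakly. Then $(f-\phi)/N\to0$ uniformly.

## III. Depletion of the Maxwellian

Let $L(E)=(1+E)\ln(1+E)$. We show in this section that, for some fixed $r>0$,

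$$
\big|\ln(f/\phi)+\kappa\epsilon L(E)\big|\le C\,[\epsilon(1+E)+\epsilon^2E^2]\qquad(c\le r/\epsilon). \tag{9}
$$

This contains (4) for $\epsilon E\le1$. We work at first with $N=\epsilon+\sup(1+c)^{d+2}|f-\phi|$, which tends to zero by (b) and (c).

*Collision averages.* At fixed large $c$, let $\mathbb E$ be the average with weight proportional to $g\,\phi(c_2)\,d\mathbf c_2\,d\hat\sigma$ on $g>0$. Write $E'$ and $E''$ for the squares of the restituting velocities. Then

$$
E'+E''=E+J,\qquad J=c_2^2+\tilde\epsilon g^2,\qquad\tilde\epsilon=\epsilon/(2\alpha^2).
$$

With $\Delta\psi=\psi(E')+\psi(E'')-\psi(E)$, a function $G=\phi e^{\psi(E)}$ satisfies

$$
Q(G,G)=\alpha^{-2}\nu_\phi G\;\mathbb E\,e^X,\qquad X=\Delta\psi-\tilde\epsilon g^2. \tag{10}
$$

Under $\mathbb E$ the density of $\mathbf c_2$ is at most $C(1+c_2)\phi(c_2)$. The variable $U=g^2/|\mathbf c-\mathbf c_2|^2$ is independent of $\mathbf c_2$ and has density proportional to $(1-U)^{(d-3)/2}$ on $(0,1)$. The collision rule gives

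$$
|E'-(1-U)E|+|E''-UE|+|g^2-UE|\le C(cc_2+c_2^2+\epsilon E). \tag{11}
$$

Evaluating the beta integrals shows that the constant in (3) obeys

$$
-\kappa\,\mathbb E[U\ln U+(1-U)\ln(1-U)]=\tfrac12\mathbb E\,U=\frac1{d+1}.
$$

The terms of order $\epsilon E$ therefore cancel in the mean of $X_0=-\kappa\epsilon\Delta L-\tilde\epsilon g^2$, and (11) leaves

$$
|\mathbb E X_0|\le C(\epsilon\sqrt E+\epsilon^2E)\ln E. \tag{12}
$$

Errors will be absorbed by $E^2$ and by the convex function $W(E)=E+2-(1+E)^{3/4}\ge1+E/4$. They satisfy

$$
\Delta W\le1+J-Z,\qquad \Delta(E^2)=-2E'E''+(2E+J)J, \tag{13}
$$

where $Z=\int_0^{E'}\!\int_0^{E''}W''(y+y')\,dy\,dy'\ge0$. The event $\mathcal G=\{\frac14<U<\frac34,\ c_2<1\}$ has probability at least $1/C$. On it, for large $c$, we have $Z\ge E^{3/4}/C$ and $E'E''\ge E^2/C$.

*Lower bound.* Take $\psi=-\kappa\epsilon L-\tau(W+\epsilon E^2)$ with $\tau\ge N$. By (12), (13) and $e^X\ge1+X$, there is $R$, independent of $\tau$, such that

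$$
\mathbb E\,e^X\ge1+\tau(E^{3/4}+\epsilon E^2)/C\qquad(c\ge R).
$$

Furthermore $\nu_f/\nu_\phi=1+O(N)$, and (5) gives $TG/G\ge-C\epsilon(1+\epsilon\ln E+\tau+\tau\epsilon E)$. After enlarging $R$ we obtain $(\nu_f-T)G<Q(G,G)$ for $c\ge R$.

For $c\le R$ we have $f>G$ whenever $\tau\ge K_0N$, with a suitable constant $K_0\ge1$. By (6), $f/G\to\infty$ as $c\to\infty$, and $f\ge G$ everywhere for large $\tau$. Now decrease $\tau$. A first contact at $\tau>K_0N$ would lie at some $c>R$, where

$$
Q(f,f)=(\nu_f-T)f\le(\nu_f-T)G<Q(G,G)\le Q(f,f).
$$

This is impossible, so $f\ge G$ at $\tau=K_0N$.

*Upper bound.* Take $\psi=-\kappa\epsilon L+\tau W+K\epsilon^2E^2$ with $N\le\tau\le\tau_0$. We shall fix a small $x_0\le1$, then a large $K\ge1$, and then $r$, $\tau_0$ and a new $R$. We require $9Kr^2\le\frac18$, $4r\le\rho$ and $\tau_0\le\frac18$. The constants $C$ in this step do not depend on $K$.

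Suppose $f\le G$ on the ball $c\le2r/\epsilon$. We claim that

$$
Q(f,f)<(\nu_f-T)G\qquad(R\le c\le r/\epsilon). \tag{14}
$$

By (b) with $a=3/4$ and the bound (A1), the part of $f$ outside the ball contributes at most $Ce^{-2r^2/\epsilon^2}\le\epsilon G$ to $Q(f,f)$. For the other collisions $2E+J\le9r^2/\epsilon^2$. Put $\zeta=\epsilon\sqrt{E'E''}$. For these collisions (13) gives $X\le\bar X$, where

$$
\bar X=X_1-(2K-1)\zeta^2-\tau Z,\qquad X_1=X_0-\zeta^2+Y,
$$

$$
Y=\tau(1+J)+J\min\{K\epsilon^2(2E+J),\tfrac18\}.
$$

Since $L$ increases and $L''(y+y')\le1/(2\sqrt{yy'})$, we have $X_0\le2\kappa\zeta-\tilde\epsilon g^2$. Hence $X_1\le2+c_2^2/4$. Equation (5) gives $|TG|\le C\epsilon c\,\nu_\phi G$. It therefore suffices to prove

$$
\mathbb E\,e^{\bar X}<1-C(N+\epsilon c). \tag{15}
$$

Let $x=\epsilon E$, and first assume $x\le x_0$. Then $|X_0|+\zeta^2\le Cx(1+c_2)^4$ and $0\le Y\le C\min\{1,K\tau\}(1+c_2)^4$. We use $e^{X_1}\le1+X_1+X_1^2e^{2+c_2^2/4}$ together with (12), and retain the two negative terms of $\bar X$ only on $\mathcal G$. The result is

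$$
\mathbb E\,e^{\bar X}\le1+C\big(x^2+K\tau+\epsilon\sqrt E\ln E\big)-C^{-1}\min\{1,Kx^2+\tau E^{3/4}\}.
$$

The last term dominates $Cx^2$ if $x_0$ is small and $K$ is large. The remaining errors, including those in (15), are small compared with $1$ when $\tau_0$ and $\epsilon$ are small. They are small compared with $\tau E^{3/4}$ when $R$ is large. This proves (15) for $x\le x_0$.

For $x\ge x_0$ we use $\bar X\le2+c_2^2/4-Kx_0^2E'E''/E^2$. By (11), $E'E''/E^2-U(1-U)$ tends to zero in probability as $c\to\infty$ and $\epsilon\to0$. Also $\mathbb E\,e^{c_2^2/2}\le C$. Thus $\mathbb E\,e^{\bar X}\le\frac12$ for large $K$ and $R$ and small $\epsilon$, and (15) follows for small $r$.

By (b) and (c), for any fixed $\eta>0$ and small $\epsilon$ we have $\ln(f/\phi)+\kappa\epsilon L\le\eta(1+E)$ on the ball. Choose $\eta<\min\{\tau_0/4,Kr^2/2\}$. Then $f\le G$ on the ball at $\tau=\tau_0$, and contact is impossible for $r/\epsilon\le c\le2r/\epsilon$ at any $\tau\ge0$. Contact is also impossible for $c\le R$ if $\tau\ge K_0N$, with $K_0$ enlarged. In between it is excluded by (14). Decreasing $\tau$, we obtain $f\le G$ at $\tau=K_0N$.

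*Size of $N$.* The two bounds give $|\ln(f/\phi)|\le CN(1+E)^2$ and $\ln(f/\phi)\le1+E/2$ for $c\le r/\epsilon$. Together with (b) they imply $|f-\phi|\le CNe^{-c}$ everywhere.

Suppose $\epsilon/N\to0$ along a sequence. Any weak limit $u$ of $(f-\phi)/N$ is isotropic, has zero mass and energy, and obeys $|u|\le C(1+E)^2\phi$. By (A3) it solves the linearized elastic equation, whose solutions in $L^2(\phi^{-1})$ are $\phi$ times collision invariants [14]. Thus $u=0$. Fact (c) then gives $\sup(1+c)^{d+2}|f-\phi|=o(N)$, contradicting the definition of $N$.

Hence $N\le C\epsilon$, and (9) follows. It also follows that $\mu_2$ equals its Maxwellian value $\epsilon\Omega_d/(2\sqrt{2\pi})$ up to $O(\epsilon^2)$, which gives the stated value of $c_*$.

## IV. High Energy Tails

For $\epsilon E\gg1$ the term $\epsilon^2E^2$ spoils (9). We extend both bounds by iteration. Each step raises the Gaussian coefficient by about $\epsilon/2$ and exponentiates the relevant range of $\epsilon E$.

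*Lower bound.* Let $1\le a\le2$, $0<m,\eta\le1$ and $D\ge1$. Suppose that $f\ge me^{-aE}$ for $\epsilon E\le D$. We claim that, with a constant $C_0$,

$$
f\ge\tfrac12me^{-\tilde aE}\quad\text{for}\quad\epsilon E\le\tilde D=\frac{mD}{C_0}e^{\eta D/4},\qquad\tilde a=\frac{a+\eta\epsilon}q. \tag{16}
$$

We may assume $\tilde D>D$. Put $G=me^{-\tilde aE}$ and $E_1=1+\tilde D/\epsilon$. Let $u>0$ be the minimum of $f/[G-G(E_1)]$ on $E<E_1$. Then $f\ge uG/2$ for $E\le E_1-1$, so it suffices to exclude $u<1$.

If $u<1$, the minimum lies at a point with $\epsilon E>D$. There the maximum principle and (5) give

$$
Q(f,f)\le u(\nu_f-T)G\le Cu\,c\,G.
$$

For the opposite inequality, restrict (7) to $|z|\le1$, $t<0$ and $D/4\le\epsilon t^2\le D/2$. On this set $s\ge|t|/2$ and $|\xi|\le c/\sqrt2$, so the density of $\xi$ under $d\hat\sigma$ is at least $1/(Cc)$. By hypothesis $\hat f(t)\ge me^{-at^2}/C$, and by (8) $f(\mathbf c+s\hat\sigma)\ge uGe^{\tilde aqt^2}/C$. Therefore

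$$
Q(f,f)\ge\frac{uG}{Cc}\,\frac{mD}\epsilon\,e^{\eta D/4}.
$$

The two inequalities force $\epsilon E\ge mDe^{\eta D/4}/C$. For large $C_0$ this contradicts $\epsilon E\le2\tilde D$, and (16) is proved.

For any fixed $D_0$, Eq. (9) starts the iteration with $m_0=\frac12\pi^{-d/2}$ and $a_0=1+\kappa\epsilon\ln(1/\epsilon)+O(\epsilon)$. Take $m_j=2^{-j}m_0$ and $\eta_j=2^{-j}$. The numbers $y_j=2^{-j}D_j/8$ obey

$$
y_{j+1}=2^{-j-1}(m_0/C_0)\,y_je^{2y_j}.
$$

If $D_0$ is large, induction gives $y_j\ge y_0+j$ and $y_{j+1}\ge e^{y_j}$. Hence $D_j\ge e_j$, while

$$
a_j=1+\kappa\epsilon\ln(1/\epsilon)+\tfrac12j\epsilon+O(\epsilon)\qquad\text{for }j\le\log^*(\epsilon c_*^2). \tag{17}
$$

For $\epsilon^{-1/2}\le c\le c_*$ choose $j=\log^*(\epsilon E)$. Since $|\ln m_j|\le C\epsilon E$, this is the lower bound on $f$ in (4). Equation (6) extends it to all $c\ge c_*$.

*Upper bound.* We need comparison functions that follow the entire profile. Put

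$$
\omega=\sqrt\epsilon,\qquad\theta(c)=\frac\epsilon{1+(c/c_*)^B},\qquad P=\frac{P_0}{1+\theta}.
$$

For $\frac12\le a\le2$ and $\rho/\epsilon\le h\le\infty$ define

$$
p_{a,h}(c)=\min\big\{2ac,\ (1-\omega)\sqrt{2acP},\ P,\ h\big\},\qquad S_{a,h}(E)=\int_0^{\sqrt E}p_{a,h}\,dc. \tag{18}
$$

The second entry matters only near the junction of Gaussian and tail, where it leaves room for the gain term.

Let $M\ge1$ and $0<\eta\le\frac12$, with $M/\eta\le\epsilon^{-1/8}$, and put $\lambda=1+2\delta(1-\eta)$. Let $(\tilde a,\tilde h)$ be another pair in the above range, with $a\le\tilde a\le\lambda a$ and $h\le\tilde h\le\sqrt\lambda\,h$. Write $G=e^{-S_{a,h}}$ and $\tilde G=e^{-S_{\tilde a,\tilde h}}$. Appendix B shows that, with a constant $C_1$, the bound $f\le MG$ implies

$$
Q(\tilde G,f)\le\tfrac12(\nu_f-T)\tilde G\qquad\text{for }\epsilon E\ge C_1M/\eta. \tag{19}
$$

The choice $\tilde G=G$ is included. We deduce that

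$$
f\le MG\quad\Longrightarrow\quad f\le\tilde M\tilde G,\qquad\tilde M=\max_{\epsilon E\le C_1M/\eta}fe^{\tilde aE}. \tag{20}
$$

Indeed, suppose $f\le\tilde M\tilde G+bG$ everywhere, which is true for $b=M$. Put $u=f-\tilde M\tilde G-\frac12bG$. For $\epsilon E\le C_1M/\eta$ we have $\tilde G=e^{-\tilde aE}$, so $u\le0$. Elsewhere $(\nu_f-T)u\le0$ by (2) and (19). Since $u\to0$ at infinity, the maximum principle gives $u\le0$. Thus $b$ can be halved indefinitely, and (20) follows.

We use (20) in two stages. By (b), $f\le M_0\exp(-S_{1/2,\rho/\epsilon})$ with a constant $M_0\ge e$. By (9) and $\epsilon L\ge\epsilon E\ln(1/\epsilon)-1/e$, there is $a_0=1+\kappa\epsilon\ln(1/\epsilon)-O(\epsilon)$ such that $fe^{a_0E}\le e$ for $\epsilon E\le2C_1M_0$. With $\eta=\frac12$, the step (20) therefore preserves $M_0$ as long as $\tilde a\le a_0$. Repeating it, we raise $a$ to $a_0$ and send $h$ to infinity. This gives $f\le M_0\exp(-S_{a_0,\infty})$.

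In the second stage take $\eta_j=2^{-j-1}$ and $a_{j+1}=[1+2\delta(1-\eta_j)]a_j$. These coefficients again satisfy (17). As long as the steps are admissible, (20) gives

$$
f\le M_j\exp(-S_{a_j,\infty}),\qquad M_{j+1}=M_j\exp(CM_j/\eta_j).
$$

The numbers $w_j=M_j/\eta_j$ increase and obey $w_{j+1}\le e^{C_2w_j}$ with a constant $C_2\ge1$. Then $2C_2w_{j+1}\le e^{2C_2w_j}$, so $w_j\le e_{j+j_0}$ with $j_0$ independent of $\epsilon$.

Given $c\ge\epsilon^{-1/2}$, put $x=\epsilon\bar c^{\,2}\le C/\epsilon$ and $j=\max\{0,\log^*x-j_0-3\}$. If $j>0$, then $w_j\le\ln\ln x$, so all the steps used are admissible. In either case $\ln M_j\le Cx$ and $a_j=1+\epsilon\ell(\bar c)+O(\epsilon)$.

It remains to compare $S_{a_j,\infty}$ with $a_j\bar c^{\,2}+A(c^B-\bar c^{\,B})$. They agree for $c\le c_*/2$. Beyond that there are three differences.

1. The crossing of $2a_jc$ and $P_0$ is displaced from $c_*$. This contributes $O((a_j-1)^2c_*^2)=O(\ln^2\epsilon)$.
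2. The second entry of (18) lowers $p$ by $O(\omega c_*)$ on an interval of length $O(\omega c_*)$. This contributes $O(1/\epsilon)$.
3. Replacing $P_0$ by $P$ contributes at most $\int_0^c\theta P_0\,dc'=(2/B)\epsilon c_*^2\ln[1+(c/c_*)^B]$.

All three are within the right-hand side of (4), which is now proved.

## V. Comparison with Earlier Predictions

For $c\ge c_*$, Eq. (4) takes the form predicted in Refs. [1,2],

$$
f(c)=\mathcal A\exp\Big[-Ac^B+O\big(\epsilon^{-1}\ln(2c/c_*)\big)\Big], \tag{21}
$$

and determines the amplitude to the accuracy $O(1/\epsilon)$ of this formula:

$$
\ln\mathcal A=c_*^2\Big[\frac2B-1-\epsilon\ell_*\Big],\qquad\ell_*=\kappa\ln\frac1\epsilon+\frac12\log^*\frac1\epsilon. \tag{22}
$$

Here $\epsilon c_*\to3\sqrt{2\pi}/4$ for spheres and $\epsilon c_*\to4/\sqrt{2\pi}$ for disks. For nearly elastic isotropic solutions, (21) includes the pointwise upper bound conjectured in Ref. [5], and shows that $-c^{-B}\ln f\to A$.

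Below $c_*$ we have $\ln(f/\phi)=-\epsilon c^2\ell(c)+O(\epsilon+\epsilon c^2)$. Hence $f<\phi$ from some velocity independent of $\epsilon$ all the way up to $c_*$. The first-order form $-\kappa\epsilon c^2\ln c^2$ exponentiates, but its logarithm saturates at $c\sim\epsilon^{-1/2}$. Extrapolating it to $c_*$ would overestimate the depletion exponent by a factor of two.

For $c=c_*(1+y)$ with $y\ge0$, Eq. (4) gives

$$
c_*^{-2}\ln(f/\phi)=(1+y)^2-1-\tfrac2B\big[(1+y)^B-1\big]-\epsilon\ell_*+O\big(\epsilon\ln(2+y)\big).
$$

The part independent of $\epsilon$ increases with $y$ and starts as $(2-B)y^2$. Overpopulation therefore begins at

$$
c=c_*\Big[1+(1+o(1))\sqrt{\frac{\kappa\epsilon\ln(1/\epsilon)}{2-B}}\,\Big]. \tag{23}
$$

The minimum of $\ln(f/\phi)$ is $-\epsilon\ell_*c_*^2+O(1/\epsilon)$. For spheres this is asymptotic to $-(9\pi/16)\,\epsilon^{-1}\ln(1/\epsilon)$, in both the cooling and the heated state.

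Equating $c^2$ with $Ac^B$, which amounts to ignoring $\mathcal A$, would put the onset at $2c_*$ for cooling and at $16c_*/9$ for heating. Equation (23) shows instead that tail and Maxwellian meet tangentially to leading order, as postulated for cooling in Ref. [9]. The Sonine form used there cannot supply the amplitude for small $\epsilon$. The fourth cumulant of Ref. [2] is then $a_2\simeq-\epsilon/[4(d-1)]$, so that form becomes negative at $c\sim\epsilon^{-1/4}$, far below $c_*$.

## VI. Conclusions and Outlook

A nearly elastic granular fluid has three velocity ranges. Up to $\epsilon^{-1/2}$ the Maxwellian is corrected by $\exp(-\kappa\epsilon c^2\ln c^2)$. From there to $c_*$ the distribution is almost Gaussian, with a coefficient that grows like an iterated logarithm. Beyond $c_*$ it has the tail (21) with amplitude (22). To the accuracy of (4), cooling and heating differ only in this last range.

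The threshold $\epsilon_0$ is not explicit, because the proof uses compactness, and we make no claim at strong inelasticity. The remainder in (4) does not resolve the algebraic prefactors of Ref. [3]. The next problem is the term of order $\epsilon c^2$ in $\ln f$, which would require the behavior of the first-order correction beyond its leading logarithm.

## Appendix A

Here we prove (a)–(c). The integral of $s\,u$ in (7) equals $\int u(\mathbf v)|\mathbf v-\mathbf c|^{2-d}d\mathbf v$. For isotropic $w$, splitting the hyperplane at radius $l$ gives $|\hat w|\le C(l^{d-1}\|w\|_\infty+\|w\|_1/l)$. Splitting the first integral similarly and optimizing, we find

$$
\|Q(u,w)\|_\infty\le C\|u\|_\infty^{1-2/d}\|u\|_1^{2/d}\,\|w\|_\infty^{1/d}\|w\|_1^{1-1/d}. \tag{A1}
$$

*Proof of (a).* Let $\mu_4=-\int c^4[Q(f,f)-\nu_ff]\,d\mathbf c$. The Povzner inequality of Ref. [5], Lemma 3.4, gives $\mu_4\ge\langle c^5\rangle/C-C\langle c\rangle\langle c^4\rangle$, uniformly in $\alpha$. Equation (2) gives $\mu_4=(4/d)\mu_2\langle c^4\rangle$ for cooling and $\mu_4=(d+2)\mu_2$ for heating.

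Now $\epsilon/C\le\mu_2\le C\epsilon\langle c^3\rangle$ and $\langle c^3\rangle\langle c^4\rangle\le\langle c^2\rangle\langle c^5\rangle$, so $\mu_4\le C\epsilon\langle c^5\rangle$. For small $\epsilon$ it follows that $\langle c^5\rangle\le C$, and hence $\mu_2\le C\epsilon$. Since $\nu_f$ is convex and even, $\nu_f\ge\beta_1\langle c\rangle\ge\beta_1\langle c^2\rangle^2/\langle c^3\rangle$. This proves (a).

At the maximum of $f$, Eqs. (2) and (A1) give $\|f\|_\infty\le C\|f\|_\infty^{1-1/d}$, so $f\le C$. Every weak limit as $\epsilon\to0$ is thus a bounded stationary solution of the elastic equation with the same mass and energy. By the $H$-theorem [14] it is $\phi$.

*Proof of (b).* Fix $\rho$ with $\rho/\epsilon\le c_*$. For $0\le a'\le a$ and large $n$, put

$$
p=\min\{2a'c,\rho/\epsilon,n/c\},\qquad\varpi(c)=\exp\int_0^cp.
$$

The weight $\varpi$ grows at most polynomially, and $\ln\varpi$ is concave in $c^2$. Consider a direct collision, $\mathbf c_{1,2}^*=\mathbf c_{1,2}\mp\frac{1+\alpha}2g\hat\sigma$, and let $V^2=c_1^2+c_2^2$. Then $\varpi(c_1^*)\le\varpi(V)\le\varpi(c_1)\varpi(c_2)$.

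For each $\vartheta>0$ there is $R$ with the following property. If $n\ge R$ and $\varpi(V)\ge e^R$, the average of $\varpi(c_1^*)$ with weight $g\,d\hat\sigma$ is at most $\vartheta\varpi(V)$.

To see this, note that $c_1^*>(1-\zeta)V$ forces $c_2^*\le\sqrt{2\zeta}\,V$. For small $\zeta$ this is impossible if $|\mathbf c_1-\mathbf c_2|\le V/4$. Otherwise $\mathbf c_2^*$ lies on a sphere of diameter at least $V/8$, with a law that is fixed up to similarity and has no atoms. The event therefore has probability below $\vartheta/2$ for a fixed small $\zeta$. Outside this event, $\varpi(c_1^*)\le e^{-\zeta R/4}\varpi(V)$, because $Vp(V)\ge\min\{\ln\varpi(V),n\}$ and $p/c$ is nonincreasing. Taking $R$ large proves the property.

Multiply (2) by $\varpi$ and integrate. The adjoint of $T$ satisfies $T^\dagger\varpi\le(\frac12\beta_1c+C\epsilon)\varpi$, so

$$
\big(\tfrac12-2\vartheta\langle\varpi\rangle\big)\langle c\varpi\rangle\le Ce^R+C\epsilon\langle\varpi\rangle. \tag{A2}
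$$

Put $m=2+\int\phi e^{ac^2}d\mathbf c$ and $\vartheta=1/(8m)$. If $\langle\varpi\rangle\le m$, then (A2) gives $\langle c\varpi\rangle\le C_a$. Weak convergence then yields, for small $\epsilon$ and uniformly in $a'$ and $n$,

$$
\langle\varpi\rangle\le\int_{c\le2C_a}fe^{ac^2}d\mathbf c+\tfrac12\le m-1.
$$

Since $\langle\varpi\rangle$ is continuous in $a'$ and equals $1$ at $a'=0$, it stays below $m$ up to $a'=a$.

By (5), $G=1/\varpi$ satisfies $(\nu_f-T)G\ge\frac12\nu_fG$. Also $\varpi Q(f,f)\le Q(\varpi f,\varpi f)$. At the point where $\varpi f$ attains its maximum $M$, Eq. (A1) therefore gives $M\le C_aM^{1-1/d}$. Letting $n\to\infty$ proves (b).

*Proof of (c).* The difference $u=f-\phi$ satisfies

$$
(\nu_f-T)u=Q(f,u)+Q(u,\phi)-\nu_u\phi+O(\epsilon), \tag{A3}
$$

with a remainder uniform in $c$ by (10). Under the hypotheses of (c), the quantities $\hat u$, $Q(u,\phi)$ and $\nu_u\phi$ are uniformly $o(N)$. Indeed, each is an integral of $u$ against a kernel that depends continuously on its parameters in $L^1$ with weight $e^{-c}$. This follows from (1), from (7), and from

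$$
\hat u(t)=\Omega_{d-1}\int_{|t|}^\infty u(c)\,c\,(c^2-t^2)^{(d-3)/2}dc.
$$

Weak convergence thus gives locally uniform convergence. At large arguments all three quantities are bounded by $N$ times a decaying exponential.

Since $\|Q(f,u)\|_\infty\le C\|\hat u\|_\infty$, the right-hand side of (A3) is uniformly $o(N)$. The maximum principle gives $\|u\|_\infty=o(N)$. The case $N=1$ is covered by (b) and the weak convergence shown above.

## Appendix B

Here we prove (19). Write $S=S_{a,h}$, $\tilde S=S_{\tilde a,\tilde h}$ and $\tilde p=p_{\tilde a,\tilde h}$. Primes on $S$ denote derivatives in $E$.

The function $p$ in (18) is nondecreasing. It equals $2ac$ on an initial interval of length at least $1/(C\epsilon)$, and beyond that interval $d\ln p/d\ln c\le4/5$. Consequently $S$ is concave, $ES'$ is nondecreasing, and

$$
\tfrac12S\le ES'\le S,\qquad S(E)\ge C^{-1}\min\{E,\sqrt E/\epsilon\}. \tag{B1}
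$$

The same holds for $\tilde S$. Comparing the four entries of (18) gives $S(E)\le\tilde S(E)\le S(\lambda E)$.

By (B1), $S(t^2+y^2)-S(t^2)\ge y^2/[C(1+\epsilon|t|+\epsilon|y|)]$. Hence $\hat f(t)\le CM(1+\epsilon|t|)^de^{-S(t^2)}$. Since $q\lambda=1-2q\delta\eta$, we also have

$$
\tilde S(qt^2)\le\sqrt{q\lambda}\,S(t^2)\le(1-\eta\epsilon/5)S(t^2).
$$

Half of this margin absorbs the factor $(1+\epsilon|t|)^d$, because $\eta\ge\epsilon^{1/8}$. With $\gamma=\eta\epsilon/10$ we obtain $\hat f(t)\le CM\exp[-\tilde S(qt^2)-\gamma S(t^2)]$. Subadditivity of $\tilde S$ and (8) now give

$$
\tilde G(\mathbf c+s\hat\sigma)\,\hat f(t)\le CM\exp\big[-\tilde S(E+qz^2)-\gamma S(t^2)\big]. \tag{B2}
$$

Put $l_1=\sqrt{E/S(E)}$ and $l_2=\gamma^{-1/2}$. Both are at least $1/\sqrt2$. In the range of (19) we have $S(E)\ge1$, so by (B1) the right-hand side of (B2) is at most

$$
CM\,\tilde G(c)\exp\big[-(|z|/l_1+|t|/l_2)/C\big].
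$$

We insert this in (7), using $s\le|t|+|z|$. The density of $\xi$ is at most $C/c$, except when $d=2$ and $|\xi|>c/2$. Outside that exception, the change of variables $(\xi,s)\to(t,z)$ bounds the integral of $s$ times the exponential by $Cl_1l_2(l_1+l_2)/c\le Cl_1^2l_2^2/c$.

In the exceptional region $|t|+|z|\ge c/2$, and integration over $s$ gives at most $Cl_1(l_1+l_2)\exp[-c/(C(l_1+l_2))]$. This is again at most $Cl_1^2l_2^2/c$. For $l_1\le l_2$ use $e^{-y}\le1/y$. For $l_1>l_2$ use $c/l_1=\sqrt{S(E)}\ge\sqrt c/C$. We conclude that

$$
Q(\tilde G,f)\le\frac{CM}{\gamma S(E)}\,c\,\tilde G. \tag{B3}
$$

If $\tilde p(c)\le(1-\omega)2\tilde ac$, then (B3) also holds with $\gamma=\omega/4$. To show this, first let $t^2\le\omega E/4$. Then $\tilde S'(E)\le(1-\omega)\tilde S'(qt^2)$. When $qt^2$ lies in the initial Gaussian range this is the hypothesis. Otherwise it follows because $\tilde S'$ decreases at least like $E^{-1/10}$ beyond that range. As $E\tilde S'$ is nondecreasing, $\tilde S'((1-\omega/4)E)\le(1-\omega/2)\tilde S'(qt^2)$. By concavity,

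$$
\tilde S(E+qz^2)-\tilde S(E+qz^2-qt^2)\le(1-\omega/2)\tilde S(qt^2).
$$

So (B2) holds with $\gamma=\omega/4$ for these $t$. For $t^2>\omega E/4$ we keep the original $\gamma$. Here $c\ge1/(C\epsilon)$, so half of the term $\gamma S(t^2)$ supplies a factor $\exp(-\epsilon^{-3/8}/C)$, which more than compensates for the smaller $\gamma$.

Finally, (5) gives $(\nu_f-T)\tilde G\ge\beta_1c\,(1-\tilde p/P_0)\tilde G$. By (B3), Eq. (19) follows once

$$
1-\frac{\tilde p}{P_0}\ge\frac{CM}{\gamma S(E)}. \tag{B4}
$$

If $\tilde p\le P_0/2$, take $\gamma=\eta\epsilon/10$. Since $S(E)\ge C_1M/(2\eta\epsilon)$, Eq. (B4) holds for a large constant $C_1$.

If $\tilde p>P_0/2$, then $c\ge c_*/C$ and $S(E)\ge cP_0/8\ge1/(C\epsilon\theta)\ge1/(C\epsilon^2)$. Two cases remain.

- If $\tilde p>(1-\omega)2\tilde ac$, the second entry of (18) forces $\tilde p\le(1-\omega)P$. The left side of (B4) is at least $\epsilon^{1/2}$. With $\gamma=\eta\epsilon/10$ the right side is at most $C\epsilon^{7/8}$.
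- If $\tilde p\le(1-\omega)2\tilde ac$, the left side is at least $\theta/2$. With $\gamma=\omega/4$ the right side is at most $C\epsilon^{3/8}\theta$.

In both cases (B4) holds for small $\epsilon$, which proves (19).
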